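\documentclass{amsart}
\usepackage[left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PSh}{\mathbf{PSh}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\cosk}{\mathrm{cosk}}
\newcommand{\mass}{\mathrm{mass}}

\title{Lawvere's fourth problem:\\ A short computation of the Aufhebung for symmetric simplicial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

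\begin{document}

\begin{abstract}
For which $j$ is every $l$-skeletal symmetric simplicial set $j$-coskeletal? Hora, Kamio and Maehara answered this question of Lawvere: the least such $j$ is $1,2,4$ for $l=0,1,2$, and $2l-1$ for $l\geq 3$.

We give a short, self-contained proof of their theorem. A sufficiently degenerate cycle is filled by doubling a vertex of one of its faces, and this is checked with one comparison lemma and one use of the pigeonhole principle. The proof needs neither graph theory nor the Eilenberg--Zilber lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Levels and their Aufhebung}
The essential subtopoi of a Grothendieck topos are called its \emph{levels}. They form a complete lattice \cite{KL89}, and Lawvere proposed to regard them as dimensions. Each level $l$ determines a skeleton comonad $\sk_l$ and a coskeleton monad $\cosk_l$. An object is \emph{$l$-skeletal} if the counit of $\sk_l$ is invertible at it, and \emph{$l$-coskeletal} if the unit of $\cosk_l$ is. The \emph{Aufhebung} $a_l$ is the least level $j\geq l$, when there is one, such that all $l$-skeletal objects are $j$-coskeletal.

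For simplicial sets the Aufhebung was determined by Kennett, Riehl, Roy and Zaks \cite{KRRZ11}, the upper bound $2l-1$ being due to Zaks. This paper concerns symmetric simplicial sets, that is, presheaves on the category $\F$ of non-empty finite sets.

\subsection{The problem and its first solution}
Lawvere studied $\PSh(\F)$ in \cite{Law88} and made the computation of its Aufhebung the fourth problem of \cite{Law09}. The two lowest values were already known; see \cite{Law88, Men19}. Hora, Kamio and Maehara \cite{HKM25} settled the problem by showing that $a_{-\infty}=0$, $a_\infty=\infty$, and $a_l=h(l)$ for $0\leq l<\infty$, where
\[
h(0)=1,\qquad h(1)=2,\qquad h(2)=4,\qquad h(l)=2l-1\quad(l\geq 3).
\]

Theirs is the only earlier proof that we know. Its main task is to fill a cycle whose faces are very degenerate. It starts from the uniqueness of Eilenberg--Zilber decompositions and four lifting lemmas. It then attaches a graph to the cycle, and proves that graphs of large minimum degree are ``propagative''. A structural dichotomy shows that this degree condition holds for the subgraph of least degenerate faces. The remaining faces, and one low-dimensional case, are treated by further arguments.

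\subsection{Contribution}
We prove the same theorem for all levels, by a filling argument that takes about a page (Section \ref{sec:computing}).

The simplification comes from Lemma \ref{lem:comparison}. Suppose that two structures $x$ and $y$ agree after deleting a point $u$, and also after deleting another point $v$. Then $x=y$ as soon as $u$ is redundant in $x$ and $v$ is redundant in $y$. The corresponding lemma of \cite[Lemma 3.2.5]{HKM25} asks that \emph{both} points be redundant in \emph{both} structures. We compare a face $x$ of the cycle with a face $y$ of a candidate filler, and the candidate has redundant points by construction. So we need to find only one suitable point of $x$, and a direct count provides it. The graphs and the dichotomy disappear, and the low-dimensional case shrinks to a few lines. The same lemma gives the uniqueness of fillers and the description of skeleta.

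Several ingredients come from earlier work. The notion of a reducing point, and the plan of starting from a least degenerate face and finishing by the pigeonhole principle, are from \cite{KRRZ11}. Our proof of Lemma \ref{lem:comparison} is close in spirit to the proof in \cite[\S2]{KRRZ11} that a degenerate cube is determined by its boundary. We use the notation of \cite{HKM25}, and our lower bound recasts the configurations found there. Beyond standard facts about Kan extensions, the only result quoted without proof is the list of levels, which is needed to state the theorem.

\section{Symmetric sets}
This section proves the comparison lemma, makes skeletality and coskeletality explicit, and establishes the lower bound.

\subsection{Definition and an example}

\begin{definition}
Let $\F$ be the category whose objects are the non-empty finite sets and whose morphisms are arbitrary functions. A \emph{symmetric set} is a presheaf $M$ on $\F$. An element $x\in M(A)$ is called a \emph{structure} on $A$, and its pullback along $\alpha\colon B\to A$ is written $x\alpha$.
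\end{definition}

For $a\in A$ with $|A|\geq 2$, we denote the inclusion $A\setminus\{a\}\to A$ by $\delta^a$ and call $x\delta^a$ a \emph{face} of $x$. Thus $x\delta^a\delta^b=x\delta^b\delta^a$ whenever these are defined.

\begin{example}[Upward closed families]\label{ex:U}
Let $U(A)$ be the set of upward closed families of non-empty subsets of $A$. For $H\in U(A)$ and $\alpha\colon B\to A$, put
\[
H\alpha=\{S\subseteq B\mid \alpha(S)\in H\}.
\]
This defines a symmetric set $U$. If $H$ is generated by certain subsets, then $H\delta^a$ is generated by those among them that avoid $a$.
\end{example}

\subsection{Mass, twins and comparison}

\begin{definition}
Let $M$ be a symmetric set and $x\in M(A)$.
\begin{itemize}
\item The \emph{mass} of $x$ is the least $|B|$ such that $x=y\alpha$ for some $\alpha\colon A\to B$ and $y\in M(B)$. We call $x$ \emph{degenerate} if $\mass(x)<|A|$.
\item Distinct points $a,a'\in A$ are \emph{twins} in $x$ if $x=y\alpha$ for some $y$ and some $\alpha$ with $\alpha(a)=\alpha(a')$.
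\item A point \emph{reduces} $x$ if it has a twin in $x$.
\end{itemize}
\end{definition}

For distinct $a,a'\in A$, let $[a\mapsto a']\colon A\to A$ send $a$ to $a'$ and fix all other points. If $\alpha(a)=\alpha(a')$, then $\alpha[a\mapsto a']=\alpha$. Hence
\begin{equation}\label{eq:twin}
a\text{ and }a'\text{ are twins in }x\iff x=x[a\mapsto a'].
\end{equation}
Since $[a\mapsto a']$ factors through $\delta^a$, we also have, for $x,y\in M(A)$,
\begin{equation}\label{eq:fold}
x\delta^a=y\delta^a\implies x[a\mapsto a']=y[a\mapsto a'].
\end{equation}

\begin{lemma}[Mass]\label{lem:mass}
Let $x\in M(A)$.
\begin{enumerate}
\item No pullback of $x$ has larger mass than $x$.
\item If $|A|\geq2$, a point $a$ reduces $x$ if and only if $\mass(x\delta^a)=\mass(x)$.
\item If $\mass(x)\leq m<|A|$, then at most $m-1$ points fail to reduce $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x=y\alpha$ with $\alpha\colon A\to B$ and $|B|=\mass(x)$. Part (1) follows from $x\phi=y(\alpha\phi)$. For the other parts, note that a point which does not reduce $x$ is alone in its fibre of $\alpha$.

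(2) If $a$ reduces $x$, then $x$ is a pullback of $x\delta^a$ by \eqref{eq:twin}, so the masses agree by (1). Otherwise $\alpha\delta^a$ factors through $B\setminus\{\alpha(a)\}$, so the mass drops.

(3) There are at most $m$ fibres, and at least one of them has more than one point.
\end{proof}

\begin{lemma}[Comparison]\label{lem:comparison}
Let $x,y\in M(A)$, and let $u,v\in A$ be distinct points with $x\delta^u=y\delta^u$ and $x\delta^v=y\delta^v$. If $u$ reduces $x$ and $v$ reduces $y$, then $x=y$.
\end{lemma}
\begin{proof}
Choose a twin $u'$ of $u$ in $x$ and a twin $v'$ of $v$ in $y$. Put $e=[u\mapsto u']$ and $g=[v\mapsto v']$. By \eqref{eq:twin} and \eqref{eq:fold},
\[
x=xe=ye\qquad\text{and}\qquad y=yg=xg.
\]
If $u'=v$ and $v'=u$, then $u$ and $u'$ are twins in $y$, so $y=ye=x$. Otherwise we may assume by symmetry that $v'\neq u$. Then $e$ fixes $v$ and $v'$, so $ge$ identifies them. As $x=ye=y(ge)$, they are twins in $x$, and therefore $x=xg=y$.
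\end{proof}

\begin{corollary}\label{cor:unique}
If $x,y\in M(A)$ are degenerate and $x\delta^a=y\delta^a$ for all $a\in A$, then $x=y$.
\end{corollary}
\begin{proof}
Each of $x$ and $y$ has a pair of twins, so we can choose $u\neq v$ as in Lemma \ref{lem:comparison}.
\end{proof}

\subsection{Levels, skeleta and coskeleta}
Let $\F_l\subseteq\F$ be the full subcategory of sets with at most $l+1$ elements, so that $\F_{-\infty}$ is empty and $\F_\infty=\F$. The levels of $\PSh(\F)$ are exactly the subtopoi $\PSh(\F_l)$, and they form the chain
\[
-\infty<0<1<2<\dots<\infty
\]
(see \cite{Law88} and \cite[Corollary 3.3, Example 6.3]{Men24}). The functors $\sk_l$ and $\cosk_l$ are restriction to $\F_l$ followed by left and right Kan extension, respectively.

The next two propositions are known \cite[\S2.3]{HKM25}, the first as a case of \cite[Corollary 6.10]{BM11}. We include direct proofs.

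\begin{proposition}[Skeletality]\label{prop:sk}
For $0\leq l<\infty$, the counit $\epsilon\colon\sk_lM\to M$ is injective, and its image consists of the structures of mass at most $l+1$.
\end{proposition}
\begin{proof}
The counit is bijective on the sets in $\F_l$, because $\F_l$ is a full subcategory. By the colimit formula for left Kan extensions, every structure of $\sk_lM$ is pulled back from such a set. These two facts identify the image.

We prove injectivity on $A$ by induction on $|A|$. If $|A|>l+1$ and $\epsilon(x)=\epsilon(y)$, then $x$ and $y$ are degenerate, and their faces agree by the induction hypothesis. So $x=y$ by Corollary \ref{cor:unique}.
\end{proof}

\begin{definition}[Cycle]
Let $k\geq1$ and $|P|=k+1$. A \emph{$k$-cycle} in $M$ on $P$ is a family of structures $c_r\in M(P\setminus\{r\})$ for $r\in P$, called its \emph{faces}, such that $c_r\delta^s=c_s\delta^r$ for all $r\neq s$. (For $k=1$ there is no condition.) A \emph{filler} is a structure $f\in M(P)$ with $f\delta^r=c_r$ for all $r$.
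\end{definition}

\begin{proposition}[Coskeletality]\label{prop:cosk}
For $0\leq j<\infty$, a symmetric set $M$ is $j$-coskeletal if and only if each $k$-cycle in $M$ with $k>j$ has exactly one filler.
\end{proposition}
\begin{proof}
A \emph{$j$-family} on $P$ is a family of structures $x_S\in M(S)$, compatible with restriction, indexed by the non-empty $S\subseteq P$ with $|S|\leq j+1$. Every function factors through its image, so the limit formula for right Kan extensions identifies $(\cosk_jM)(P)$ with the set of $j$-families on $P$. The unit sends a structure to the family of its restrictions.

Suppose that the unit is invertible. A $k$-cycle with $k>j$ restricts to a $j$-family, and a filler must be the unique structure $f$ inducing this family. This $f$ is a filler, since $f\delta^r$ and $c_r$ induce the same $j$-family.

Conversely, suppose that these cycles have unique fillers. Then a $j$-family extends in exactly one way to a compatible family on all non-empty $S\subseteq P$. Indeed, by induction on $|S|>j+1$, we can and must take for $x_S$ the filler of $\{x_{S\setminus\{r\}}\}_{r\in S}$. So exactly one structure on $P$ induces the given family.
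\end{proof}

\subsection{The lower bound}
The triangle, the pentagon and the two blocks below are the configurations of \cite[Lemma 2.4.5]{HKM25}. We realise the cycles as boundaries in the symmetric set $U$ of Example \ref{ex:U}, which makes the cycle equations automatic.

\begin{proposition}\label{prop:lower}
For $0\leq l<\infty$, the $l$-skeletal symmetric set $\sk_lU$ contains an $h(l)$-cycle with no filler.
\end{proposition}
\begin{proof}
Define a set $P$ with $h(l)+1$ elements, and $H\in U(P)$, as follows.
\[
\begin{array}{c|l|l}
l & P & \text{generators of }H\\ \hline
0 & \{0,1\} & \{0\}\\
1 & \Z/3\Z & \{i,i+1\}\text{ for }i\in P\\
2 & \Z/5\Z & \{i,i+1,i+2\}\text{ for }i\in P\\
\geq3 & A\sqcup B\text{ with }|A|=|B|=l & A\text{ and }B
\end{array}
\]

Every face $H\delta^r$ has mass at most $l+1$. For $l\leq1$ it has only $l+1$ points. For $l=2$, say $r=0$. The face is generated by $\{1,2,3\}$ and $\{2,3,4\}$, so it is pulled back along the map that merges $1$ and $4$. For $l\geq3$, say $r\in A$. The face is generated by $B$, so it is pulled back along the map that collapses $A\setminus\{r\}$ to a point. By Proposition \ref{prop:sk}, the faces of $H$ form a cycle in $\sk_lU$.

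No two points $a,a'$ are twins in $H$. By \eqref{eq:twin}, it is enough to find a generator whose image under $[a\mapsto a']$ is not in $H$. For $l=0$, order the points so that $a=0$, and use $\{0\}$. For $l=1,2$, some generator contains both points, and its image is too small. For $l\geq3$, say $a\in A$; then the image of $A$ contains neither $A$ nor $B$. Consequently $\mass(H)=|P|>l+1$, and $H$ does not belong to $\sk_lU$.

Finally, $H$ is the only filler in $U$. Any filler contains the same proper subsets of $P$ as $H$ does, and it contains $P$ by upward closure.
\end{proof}

\section{The computation of the Aufhebung}\label{sec:computing}
For the upper bound, we write down a candidate filler and then check it against each face.

\subsection{The candidate filler}

\begin{notation}\label{not:cycle}
In this subsection and the next, $\{c_r\}_{r\in P}$ is a $k$-cycle in a symmetric set $M$, and $m$ is the largest mass of its faces. We assume that
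\begin{equation}\label{eq:star}
k>m,\qquad k\geq 2m-2,\qquad (m,k)\neq(3,4).\tag{$\star$}
\end{equation}
Fix $p\in P$ with $\mass(c_p)=m$. As $c_p$ has $k>m$ points, we may also fix twins $a,b$ in $c_p$. Let $\sigma\colon P\to P\setminus\{a\}$ be the retraction that sends $a$ to $b$, and put
\[
f=c_a\sigma,\qquad f_r=f\delta^r\quad(r\in P).
\]
We call a point $r\in P$ \emph{good} if $f_r=c_r$.
\end{notation}

By construction, all the $f_r$ have mass at most $m$, and $a$ and $b$ are twins in $f_r$ for every $r\notin\{a,b\}$.

\begin{lemma}\label{lem:seed}
The points $a$ and $p$ are good.
\end{lemma}
\begin{proof}
We have $f_a=c_a\sigma\delta^a=c_a$. If $\sigma'\colon P\setminus\{p\}\to P\setminus\{p,a\}$ denotes the restriction of $\sigma$, then
\[
f_p=c_a\delta^p\sigma'=c_p\delta^a\sigma'=c_p[a\mapsto b]=c_p.\qedhere
\]
\end{proof}

If $u$ is good and $r\neq u$, then
\begin{equation}\label{eq:agree}
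f_r\delta^u=f_u\delta^r=c_u\delta^r=c_r\delta^u.
\end{equation}
So Lemma \ref{lem:comparison}, applied to $c_r$ and $f_r$, gives the following test.

\begin{lemma}[Test]\label{lem:test}
A point $r$ is good if there are distinct good points $u,v\in P\setminus\{r\}$ such that $u$ reduces $c_r$ and $v$ reduces $f_r$. \qed
\end{lemma}

\subsection{Compatibility with every face}

\begin{theorem}\label{thm:filling}
Under the assumption \eqref{eq:star}, the structure $f$ is a filler of $\{c_r\}_{r\in P}$.
\end{theorem}
\begin{proof}
Let $Q$ be the set of points that reduce $c_p$; it contains $a$ and $b$. For $q\in Q$, the structure $f_q\delta^p=c_q\delta^p=c_p\delta^q$ has mass $m$, which is the largest possible value. By Lemma \ref{lem:mass}(1) and (2),
\begin{equation}\label{eq:p}
p\text{ reduces both }c_q\text{ and }f_q\qquad(q\in Q).
\end{equation}

\smallskip
\emph{Step 1: every $q\in Q\setminus\{b\}$ is good.}
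We know this for $q=a$. For the other $q$, apply the test with $(u,v)=(p,a)$.

\smallskip
\emph{Step 2: $b$ is good.}
Suppose first that $k\geq m+2$. Then $c_p\delta^b$ has mass $m$ and more than $m$ points, so some $q\notin\{p,b\}$ reduces it. Thus
\[
c_p\delta^q\delta^b=c_p\delta^b\delta^q=c_b\delta^q\delta^p
\]
has mass $m$. It follows that $c_p\delta^q$ and $c_b\delta^q$ have mass $m$, so $q$ reduces both $c_p$ and $c_b$. In particular $q$ is good by Step 1. By \eqref{eq:p}, the test applies to $b$ with $(u,v)=(q,p)$.

Otherwise $k=m+1$, and \eqref{eq:star} forces $k\leq3$. So $P\setminus\{b\}$ consists of $a$, $p$ and at most one further point $s$. By \eqref{eq:p}, the point $p$ has a twin in $c_b$ and a twin in $f_b$. If either twin is $a$, the test applies with $\{u,v\}=\{a,p\}$. If both are $s$, then $c_b=c_b[p\mapsto s]=f_b[p\mapsto s]=f_b$ by \eqref{eq:twin}, \eqref{eq:fold} and \eqref{eq:agree}.

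\smallskip
\emph{Step 3: every $r\notin Q\cup\{p\}$ is good.}
All points of $Q\cup\{p\}$ are now known to be good. By Lemma \ref{lem:mass}(3) and \eqref{eq:star},
\[
|Q\cup\{p\}|\geq k-(m-1)+1\geq m.
\]
By Lemma \ref{lem:mass}(3) again, at most $m-1$ points fail to reduce $c_r$. Hence some $u\in Q\cup\{p\}$ reduces $c_r$. Both $a$ and $b$ reduce $f_r$, so the test applies with any $v\in\{a,b\}\setminus\{u\}$.
\end{proof}

\begin{remark}
The cycles of Proposition \ref{prop:lower} account for the three conditions in \eqref{eq:star}. For $l\leq1$ they have $k=m$, so the twins $a,b$ do not exist. The pentagon has $(m,k)=(3,4)$, the case missed by Step 2. The two blocks have $k=2m-3$, and the count in Step 3 falls short by exactly one point.
\end{remark}

\subsection{Conclusion}

\begin{theorem}[Main theorem; {\cite[Theorem 3.7.1]{HKM25}}]
In the topos $\PSh(\F)$, the Aufhebung of the level labelled by $l$ is
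\[
a_l=
\begin{cases}
0&(l=-\infty)\\
1&(l=0)\\
2&(l=1)\\
4&(l=2)\\
2l-1&(3\leq l<\infty)\\
\infty&(l=\infty).
\end{cases}
\]
\end{theorem}
\begin{proof}
The case $l=\infty$ is trivial. The only $(-\infty)$-skeletal symmetric set is the empty one. It is not terminal, so it is not $(-\infty)$-coskeletal. It has no cycles, so it is $0$-coskeletal. Thus $a_{-\infty}=0$.

Let $0\leq l<\infty$. Propositions \ref{prop:cosk} and \ref{prop:lower} give $a_l\geq h(l)$. For the reverse inequality, let $M$ be $l$-skeletal and take a $k$-cycle in $M$ with $k>h(l)$. By Proposition \ref{prop:sk}, the largest mass $m$ of its faces is at most $l+1$. We check \eqref{eq:star}.
\begin{itemize}
\item Since $h(l)\geq l+1$, we have $k>m$.
\item Since $h(l)\geq 2l-1$, we have $k\geq 2l\geq 2m-2$.
\item If $m=3$, then $l\geq2$, and so $k>h(l)\geq4$.
\end{itemize}
By Theorem \ref{thm:filling}, the cycle has a filler. Every filler has mass at most $l+1<k+1$ and is therefore degenerate, so the filler is unique by Corollary \ref{cor:unique}. By Proposition \ref{prop:cosk}, $M$ is $h(l)$-coskeletal.
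\end{proof}

\begin{thebibliography}{KRRZ11}

\bibitem[BM11]{BM11}
C.~Berger and I.~Moerdijk, \emph{On an extension of the notion of Reedy category}, Math. Z. \textbf{269} (2011), 977--1004.

\bibitem[HKM25]{HKM25}
R.~Hora, Y.~Kamio and Y.~Maehara, \emph{Lawvere's fourth open problem: Levels in the topos of symmetric simplicial sets}, arXiv:2503.03439 (2025).

\bibitem[KL89]{KL89}
G.~M.~Kelly and F.~W.~Lawvere, \emph{On the complete lattice of essential localizations}, Bull. Soc. Math. Belg. S\'er. A \textbf{41} (1989), 289--319.

\bibitem[KRRZ11]{KRRZ11}
C.~Kennett, E.~Riehl, M.~Roy and M.~Zaks, \emph{Levels in the toposes of simplicial sets and cubical sets}, J. Pure Appl. Algebra \textbf{215} (2011), 949--961.

\bibitem[Law88]{Law88}
F.~W.~Lawvere, \emph{Toposes generated by codiscrete objects in combinatorial topology and functional analysis}, lecture notes (1988); Repr. Theory Appl. Categ. \textbf{27} (2021).

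\bibitem[Law09]{Law09}
F.~W.~Lawvere, \emph{Open problems in topos theory}, 88th Peripatetic Seminar on Sheaves and Logic (2009).

\bibitem[Men19]{Men19}
M.~Menni, \emph{Monic skeleta, boundaries, Aufhebung, and the meaning of `one-dimensionality'}, Theory Appl. Categ. \textbf{34} (2019), 714--735.

\bibitem[Men24]{Men24}
M.~Menni, \emph{The successive dimension, without elegance}, Proc. Amer. Math. Soc. \textbf{152} (2024), 1337--1354.

\end{thebibliography}

\end{document}
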